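\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,bm,slashed}
\newcommand{\tr}[1]{\mathrm{tr}\left\{#1\right\}}
\newcommand{\cV}{{\cal V}}
\begin{document}
\title{Heavy meson effective theory to all orders in $1/M_Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective Lagrangian of heavy and light mesons and its heavy-to-light currents are constructed to all orders in $1/M_Q$ and in the chiral expansion. Reparameterisation invariance is exact, and the operators are shown to be complete and independent. For three light flavors there are $2$, $19$, $78$ and $572$ couplings at orders $p$, $p^2$, $p^3$ and $p^4$, of which $1$, $8$, $31$ and $189$ survive in the heavy mass limit. The existing lists of $20$, $84$ and $655$ terms at orders $p^2$, $p^3$ and $p^4$ are therefore redundant. We also derive a sum rule between the $V-A$ and tensor currents which includes the $1/M_Q$ and $\alpha_s/M_Q$ corrections and contains no subleading form factor. It gives two relations for $B^{(*)}\to\pi$ and four for $B^{(*)}\to\rho$.
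\end{abstract}
\maketitle

A meson with one heavy quark is constrained both by the spin-flavor symmetry of the heavy quark~\cite{IW} and by the chiral symmetry of the light quarks. The two are combined in the heavy meson effective theory~\cite{HMET}. Its corrections in $1/M_Q$ are of two kinds. Some are tied to lower orders by reparameterisation invariance~\cite{LM}, and the others bring new couplings. The predictive power of the theory depends on how many of these couplings are really free.

Kitazawa and Kurimoto~\cite{KK} obtained the Lagrangian and the weak current at first order in $1/M_Q$ and at the lowest chiral orders. They applied them to $D^*\to D\pi$, $B\to\pi l\nu$ and $B\to\rho l\nu$. The same order was studied by Cheng et al.~\cite{Cheng} and by Boyd and Grinstein~\cite{BG}. The most extensive construction that we know is that of Jiang, Liu and Yang~\cite{JLY}, who listed the relativistic and the static Lagrangians through $O(p^4)$. They related the two through $O(p^3)$ and did not treat the weak current.

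The form factors have also been studied at the quark level. The heavy mass limit relates those of the tensor and $V-A$ currents~\cite{IW2}, but many new functions enter at order $1/M_Q$~\cite{BLNN}. Grinstein and Pirjol~\cite{GP} showed that the nonlocal corrections cancel in these relations. One unknown function remains for $B\to\pi$, and three remain for $B\to\rho$.

In this paper we give the Lagrangian and the currents to all orders in both expansions, and we prove that no operator is missing or redundant.\footnote{The correspondence between operators and on-shell vertices, and the counting by group integrals, are established methods~\cite{Hilbert}. They have been used for heavy quarks~\cite{KP} and for baryons~\cite{SSY,Dong}. The separation of static and recoil structures in Ref.~\cite{Dong} is close in spirit to our construction.}
We identify the couplings which vanish in the heavy mass limit at every chiral order. We then show that the unknown functions of Ref.~\cite{GP} cancel between the members of the heavy spin multiplet. The resulting sum rule fixes a part of the $1/M_Q$ couplings in the currents at every chiral order.

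We consider processes with one heavy meson. The static field is
\begin{equation}
H_v=\frac{1+\slashed v}{2}\left[i\gamma_5P_v+\gamma_\mu P_v^{*\mu}\right],
\qquad v\cdot P_v^*=0 ,
\end{equation}
which is a row vector in the $N=2$ or $3$ light flavors. In the frame $v=(1,\bm 0)$ the Pauli matrices of the heavy and light spins act as
\begin{equation}
\sigma_Q^iH_v=\gamma^i\gamma_5H_v,\qquad \sigma_l^iH_v=H_v\gamma^i\gamma_5 .
\end{equation}
For a spin matrix $A$ and a flavor matrix $X$ we write $[A\,X]=-\tr{\bar H_v(AH_v)X}$.

The chiral transformations are $\xi\to g_L\xi h^\dagger=h\xi g_R^\dagger$ and $H_v\to H_vh^\dagger$, with $\xi=e^{i\Pi/f_\pi}$ and $f_\pi\simeq 93$~MeV. We include external gauge fields $l_\mu$, $r_\mu$ with field strengths $F_{L,R}$, and a scalar source $\chi\to g_L\chi g_R^\dagger$ which contains the light quark masses. The Hermitian building blocks are
\begin{gather}
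\alpha_\mu=\frac i2\left[\xi(\partial_\mu-ir_\mu)\xi^\dagger-\xi^\dagger(\partial_\mu-il_\mu)\xi\right],
\qquad
f_\pm^{\mu\nu}=\xi^\dagger F_L^{\mu\nu}\xi\pm\xi F_R^{\mu\nu}\xi^\dagger,\nonumber\\
\chi_+=\xi^\dagger\chi\xi^\dagger+\xi\chi^\dagger\xi,\qquad
\chi_-=i(\xi^\dagger\chi\xi^\dagger-\xi\chi^\dagger\xi).
\end{gather}
Each transforms as $X\to hXh^\dagger$. The covariant derivative is denoted by $\nabla$ on these fields and by $D$ on the heavy fields. As in Ref.~\cite{JLY}, the gauge sources are traceless, except that $f_+$ has a trace for $N=2$.

A commutator of derivatives gives additional building blocks. The curl of $\alpha$ is proportional to $f_-$, and its divergence is traded for $\chi_-$ by the equation of motion. With the Bianchi identities, the independent fields are therefore the symmetrised derivatives
\begin{align}
&\nabla_{(\mu_1}\!\cdots\nabla_{\mu_{n-1}}\alpha_{\mu_n)}-\text{traces}:
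&&0^-\otimes(S^n\ominus S^{n-2}),&&\text{degree } n,\nonumber\\
&\nabla_{(\mu_1}\!\cdots\nabla_{\mu_n)}\chi_\pm:
&&0^\pm\otimes S^n,&&\text{degree } n+2,\label{letters}\\
&\nabla_{(\mu_1}\!\cdots\nabla_{\mu_n}f_{\pm\,\rho)\sigma}:
&&0^\pm\otimes(S^{n+1}\otimes S^1\ominus S^{n+2}),&&\text{degree } n+2.\nonumber
\end{align}
We call them letters. The middle column gives their content in spin and parity, $S^n$ being the $n$th symmetric power of the four-vector $0^+\oplus1^-$.

A \emph{covariant} is an $N\times N$ matrix which is polynomial in the letters and transforms as they do. Its degree $d$ is its chiral order. By the \emph{time derivative} of a covariant we mean $\nabla_0X$, omitting the terms with more letters or with fewer letters of type $\alpha$. On the vertex with one light leg for each letter, this operation is multiplication by the total light energy $K^0$. It is therefore injective for $d>0$.

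We impose parity and time reversal, and charge conjugation then follows from $CPT$. Let $\kappa$ reverse the order of the flavor matrices and change the sign of $f_+$. A Hermitian covariant of even parity has the time reversal sign $\tau=(-1)^d\kappa$. We label such covariants by $j^\tau$, where $j$ is the spin under rotations. The sixteen spin matrices have even parity, and their labels are
\begin{equation}
1:\,0^+,\quad \bm\sigma_l:\,1^-;\qquad
\bm\sigma_Q\!\cdot\!\bm\sigma_l:\,0^+,\quad
\bm\sigma_Q:\,1^-,\quad
\bm\sigma_Q\!\times\!\bm\sigma_l:\,1^+,\quad
(\sigma_Q^i\sigma_l^j)_{j=2}:\,2^+ .
\label{spin}
\end{equation}

We take reparameterisation invariance to mean that the theory is the expansion of a local Lorentz invariant one. Let $P$ and $P^*_\mu$ be relativistic fields with masses $m_P$ and $m_V$ in the chiral limit, and put $M=(m_P+3m_V)/4$. The splitting $\Delta=m_V-m_P$ is of order $1/M_Q$, and it is counted as $O(p)$ in the chiral expansion. To \emph{lift} a rest frame operator, we write it covariantly as a polynomial in $v$ and substitute
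\begin{equation}
P_v\to\sqrt{m_P}\,P,\qquad P_v^{*\mu}\to\sqrt{m_V}\,P^{*\mu},\qquad
v^\mu\to\cV^\mu=\frac{i}{2M}\left(D^\mu-\overleftarrow D^\mu\right).
\label{lift}
\end{equation}
Here $D$ acts on the heavy field and $\overleftarrow D$ on its conjugate, and products of $\cV$ are symmetrised. Any one covariant form may be chosen for each operator.

We can now state the Lagrangian. Let $X_a$, $Y_a^i$, $Z_a^i$ and $W_a^{ij}$ run over bases of the Hermitian, parity even covariants with $d>0$ and $j^\tau=0^+$, $1^-$, $1^+$ and $2^+$, \emph{modulo time derivatives}. Each basis element is taken with a definite degree and a definite number of letters of each type. Then
\begin{align}
{\cal L}={\cal L}_{\rm light}+{\cal L}_{\rm free}+\text{lift of}\ \sum_a\Big\{&
\lambda_{1a}[X_a]+\lambda_{2a}[\sigma_l^iY_a^i]\nonumber\\
&+\lambda_{3a}[\bm\sigma_Q\!\cdot\!\bm\sigma_l\,X_a]+\lambda_{4a}[\sigma_Q^iY_a^i]\nonumber\\
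&+\lambda_{5a}[(\bm\sigma_Q\!\times\!\bm\sigma_l)^iZ_a^i]
+\lambda_{6a}[\sigma_Q^i\sigma_l^jW_a^{ij}]\Big\},
\label{L}
\end{align}
where ${\cal L}_{\rm free}$ contains the Klein--Gordon and Proca terms with covariant derivatives, and the couplings are real. This Lagrangian has three properties.

(i) Every local Lagrangian built of Lorentz, chiral, parity and time reversal invariant terms can be brought to this form, to any chiral order, by field redefinitions and integration by parts.

(ii) Different couplings give different on-shell amplitudes in the presence of the sources, so no term can be removed.

(iii) The heavy spin symmetry holds in the limit $M_Q\to\infty$ if and only if $\lambda_3,\dots,\lambda_6$ vanish in that limit.

In (ii) and (iii) we make the usual assumption that the couplings have expansions $\lambda=\sum_{n\ge0}\lambda^{(n)}(\Lambda/M_Q)^n$, with coefficients common to charm and bottom up to logarithms of $M_Q$.

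The velocity does not occur in (\ref{L}), so the reparameterisation invariance is exact. The terms which it requires are displayed by substituting, for an on-shell leg with momentum $\bm k$ and energy $E_k$,
\begin{equation}
P=\frac{e^{-iMv\cdot x}}{\sqrt{E_k}}P_v,\qquad
P^{*\mu}=\frac{e^{-iMv\cdot x}}{\sqrt{E_k}}
\left(\frac{\bm k\cdot\bm P_v^*}{m_V},\ \bm P_v^*+\frac{\bm k\,(\bm k\cdot\bm P_v^*)}{m_V(m_V+E_k)}\right),
\end{equation}
and expanding in $1/M$ as far as desired.

To prove (i), we order the terms first by their chiral order, including the powers of $\Delta$. Ties are broken by the power of $\Delta$, then by the number of letters, and then by the number of letters not of type $\alpha$. Each chiral order contains finitely many such classes. It is thus enough to reduce a term to the form (\ref{L}) up to later terms. The terms without letters are absorbed in ${\cal L}_{\rm free}$.

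By integration by parts, all derivatives on the heavy fields can be put in the combination $\cV$. Up to later terms, the given term then follows by (\ref{lift}) from an invariant polynomial $O(v)$, on which no constraint has yet been imposed. Set $v=(1,\bm 0)$ and $P_v^{*0}=0$. By (\ref{spin}), the result is a combination of the operators in (\ref{L}) and of time derivatives. Subtract the covariant form of this combination of basis operators from $O(v)$. By Lorentz invariance, the remainder vanishes modulo $v\cdot P_v^*$, its conjugate and $v\cdot\nabla$ at every point of $v^2=1$. It is therefore a sum of invariant polynomials, each with one of the factors
\begin{equation}
v^2-1,\qquad v\cdot P_v^*,\qquad v\cdot P_v^{*\dagger},\qquad v\cdot\nabla ,
\end{equation}
where the last acts on the whole light field factor.\footnote{The complex quadric $v^2=1$ is smooth and is one orbit of the complex Lorentz group. The linear constraints thus have constant rank on it, and a polynomial which lies in their span at each point is a polynomial combination of them. The coefficients can be projected on their invariant parts, because finite dimensional representations are completely reducible.}

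Consider the lifts of these factors between an incoming meson with momentum $p$, mass $m$ and polarisation $\epsilon$, and an outgoing one with $p'=p+K$, $m'$ and $\epsilon'$. On the mass shell,
\begin{gather}
\cV^2-1=\frac{m^2+m'^2-2M^2}{2M^2}-\frac{K^2}{4M^2},\qquad
\cV\cdot K=\frac{m'^2-m^2}{2M},\nonumber\\
\cV\cdot\epsilon=\frac{K\cdot\epsilon}{2M},\qquad
\cV\cdot\epsilon'^*=-\frac{K\cdot\epsilon'^*}{2M}.
\label{shell}
\end{gather}
The second relation replaces a derivative by $0$ or $O(\Delta)$, and the others raise the chiral order. Off the mass shell there are also terms proportional to $(D^2+m^2)P^{(*)}$ and $D\cdot P^*$. A field redefinition replaces them by terms with more letters and no lower chiral order. All the terms produced are later ones, which proves (i).

To prove (ii), take the lowest power of $1/M_Q$ at which two sets of couplings differ. At this power the difference of the amplitudes is given by the static Feynman rules, with $\Delta=0$ and $K^0=0$. We expand about $\chi=0$ and allow complex momenta. Among the operators whose couplings differ, choose the lowest degree $d$, then the smallest number $n$ of letters, and then the largest number $s$ of letters of type $\alpha$.

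Consider the tree amplitude of order $p^d$ with $s$ Nambu-Goldstone bosons and $n-s$ sources. A graph which contributes to the difference contains a differing vertex of degree $d$, with at least $n$ light legs. A further vertex would need a further external leg, unless it merely converts a source into a boson. A source which enters a letter of type $\alpha$, directly or after conversion, would need more than $s$ such letters. Hence the difference is the contact vertex alone. Since the matrices (\ref{spin}) are linearly independent, it remains to show that a covariant is a time derivative if its vertex $x$ vanishes for $K^0=0$.

The boson mass shell conditions $k_i^2=0$ and the condition $K^0=0$ define a complete intersection. Their differentials are independent on the dense set where all $\bm k_i\neq0$, so the ideal which they generate is radical. Therefore $x=K^0y$ on the boson mass shells, with a unique polynomial $y$. By uniqueness, $y$ inherits the flavor and Bose symmetries of $x$ and its invariance under linearised gauge transformations. Thus $y$ contains the gauge sources only through their field strengths. If $n\ge2$, it also vanishes when a boson momentum is set to zero, because $x$ does and $K^0$ does not. Then $y$ is the vertex of a covariant, as required. For $n=1$ the only exception is $\alpha_0\simeq\partial_0\Pi/f_\pi$, which has odd parity. This proves (ii).

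For (iii), the first two operators in (\ref{L}) commute with $\bm\sigma_Q$ in the static limit. If some of $\lambda_3^{(0)},\dots,\lambda_6^{(0)}$ are nonzero, compare with the theory in which they are set to zero. The preceding argument gives a nonzero difference of amplitudes which is linear in $\bm\sigma_Q$, so the spin symmetry is broken.

The couplings can now be counted. Let $n_j^\tau(d)$ be the number of parity even multiplets of covariants, before the time derivatives are removed. The time derivative is injective and reverses $\tau$, so the number left is
\begin{equation}
\nu_j^\tau(d)=n_j^\tau(d)-n_j^{-\tau}(d-1),
\label{nu}
\end{equation}
with no subtraction at $d=1$. The numbers of spin symmetric and spin breaking couplings are
\begin{equation}
N_S=\nu_0^++\nu_1^-,\qquad N_B=\nu_0^++\nu_1^-+\nu_1^++\nu_2^+ .
\end{equation}
Molien's formula, applied to the spaces $L_k$ of letters of degree $k$, gives $n_j^\tau(d)$ as the coefficient of $t^d$ in
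\begin{equation}
\frac12\sum_{b=0,1}\tau^b\int_{O(3)}\!\!dR\ {\rm ch}_j(R)\int_{SU(N)}\!\!dg\
\frac{{\rm Tr}\,(g\kappa^b)}{\prod_{k\ge1}\det_{L_k}\!\left(1-(-1)^{bk}t^kRg\kappa^b\right)} .
\end{equation}
Here ${\rm ch}_j$ is the character of spin $j$ and even parity. The trace is over the space of $N\times N$ matrices, on which $g$ acts by conjugation and $\kappa$ by transposition. They act in the same way on the letters, with the extra sign for $f_+$.

Through $d=4$ the counting can be done by hand. The flavor structures for two, three and four traceless letters form the following representations of the permutation group, where the superscript is the sign under reversal:
\begin{align}
N=2:\quad&[2]^++[1^2]^-;\qquad [3]^++[21]^++[1^3]^-;\qquad [4]^++[22]^++[31]^-+[211]^-,\nonumber\\
N=3:\quad&2[2]^++[1^2]^-;\qquad 2[3]^++2[21]^++[21]^-+2[1^3]^-;\\
&3[4]^++2[31]^++4[22]^++[211]^++[1^4]^++2[31]^-+4[211]^-+[1^4]^- .\nonumber
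\end{align}
For $N=3$ these are the $3$, $11$ and $53$ products of matrices and traces, less the Cayley--Hamilton relations. The relations form $[3]^+$ for three letters and $2[4]^++[31]^++[22]^++[31]^-+[211]^-$ for four.

Coupling the spins in (\ref{letters}) with the same permutation symmetry gives Table~\ref{t1}. As an example take the row $3+1$ for $N=3$. The parity even products of $\alpha$ with the octet letters $\nabla\nabla\alpha$, $\nabla f_-$ and $\nabla\chi_\pm$ contain $(7,8,8)$ multiplets with $j=(0,1,2)$. The products with $\nabla f_+$ contain $(1,5,3)$, and those with the traces of $\nabla\chi_\pm$ contain $(2,3,1)$. The entry for $\tau=+$ is $2(7,8,8)+(1,5,3)+(2,3,1)$. The resulting numbers of couplings are in Table~\ref{t2}.

\begin{table}
\caption{The numbers $(n_0^\tau,n_1^\tau,n_2^\tau)$, listed by the degrees of the letters.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
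degrees&$N=2$, $\tau=+$&$N=2$, $\tau=-$&$N=3$, $\tau=+$&$N=3$, $\tau=-$\\\hline
1&(0,0,0)&(0,1,0)&(0,0,0)&(0,1,0)\\\hline
2&(2,2,0)&(0,2,0)&(2,2,0)&(0,1,0)\\
1+1&(2,0,1)&(0,1,0)&(4,0,2)&(0,1,0)\\\hline
3&(2,2,2)&(2,5,1)&(1,1,1)&(2,5,1)\\
2+1&(6,8,5)&(6,7,4)&(6,8,5)&(10,11,7)\\
1+1+1&(1,0,0)&(0,4,1)&(2,2,1)&(0,8,2)\\\hline
4&(4,6,3)&(2,4,4)&(4,6,3)&(1,2,2)\\
3+1&(10,16,12)&(9,18,14)&(17,24,20)&(9,18,14)\\
2+2&(23,18,19)&(8,30,12)&(30,22,25)&(8,28,12)\\
2+1+1&(15,32,19)&(8,23,12)&(29,66,38)&(20,53,29)\\
1+1+1+1&(5,0,4)&(1,4,2)&(19,6,18)&(2,12,4)
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}
\caption{The numbers of independent couplings. Those of Ref.~\cite{JLY} are in parentheses.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{llcccc}
&&$p$&$p^2$&$p^3$&$p^4$\\\hline
$N=2$&heavy mass limit, $N_S$&1&7 (7)&23 (25)&118 (136)\\
&all orders in $1/M_Q$, $N_S+N_B$&2&16 (17)&60 (67)&343 (404)\\
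$N=3$&heavy mass limit, $N_S$&1&8 (8)&31 (33)&189 (212)\\
&all orders in $1/M_Q$, $N_S+N_B$&2&19 (20)&78 (84)&572 (655)
\end{tabular}
\end{ruledtabular}
\end{table}

There are two checks. For $N=2$ the light degrees of freedom have the spin and isospin of a nucleon, so $N_S$ must count the pion-nucleon operators. Our values $7$, $23$ and $118$ are the known minimal numbers~\cite{FMMS}. Secondly, if the subtraction in (\ref{nu}) is omitted, Table~\ref{t1} reproduces all six static numbers of Ref.~\cite{JLY}, and their relativistic numbers at $O(p^2)$ and $O(p^3)$. At $O(p^4)$ it gives $401$ and $652$. Their $P^*P^*$ sector has three more terms for both values of $N$, and we have not identified the corresponding three relations in their list.

Apart from those three terms, the excess in Ref.~\cite{JLY} is thus exactly the number of time derivatives. The simplest example, in their notation, is the difference of $Ph^{\mu\nu}D_\mu P^{*\dagger}_\nu$ and $Pf_-^{\mu\nu}D_\mu P^{*\dagger}_\nu$. It equals $2P(\nabla^\mu u^\nu)D_\mu P_\nu^{*\dagger}$, and by (\ref{shell}) it only shifts the lowest $P^*P\pi$ coupling and other later terms.

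For $N=3$ the covariants in (\ref{L}) through $O(p^2)$ can be taken as
\begin{gather}
X:\ \alpha_0^2,\ \alpha^i\alpha^i,\ \chi_+,\ \text{and their flavor traces};\qquad
Y^i:\ \alpha^i,\ i\epsilon^{ijk}\alpha^j\alpha^k,\ \epsilon^{ijk}f_+^{jk};\nonumber\\
Z^i:\ f_-^{0i};\qquad
W^{ij}:\ \{\alpha^i,\alpha^j\}-\tfrac23\delta^{ij}\alpha^k\alpha^k,\ \text{and its flavor trace}.
\end{gather}

The light vector mesons can be included through the hidden local symmetry~\cite{HLS}, as in Ref.~\cite{KK}. One adds the homogeneously transforming field $\hat\alpha_\parallel^\mu$ and its symmetrised derivatives to the letters, with $\kappa=-1$. Property (i) is unchanged. Property (ii) holds with $\hat\alpha_\parallel$ treated as an external field, since we do not use its equation of motion.

We turn to the weak currents. Their components in the rest frame are
\begin{equation}
V^0=\bar q_L\gamma^0Q,\qquad V^i=\bar q_L\gamma^iQ,\qquad T^i=\bar q_L\gamma^i\gamma^0Q ,
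\end{equation}
and $T^i$ determines the whole tensor $\bar q_L\sigma^{\mu\nu}Q$. To all orders in $1/M_Q$, the effective currents are the lifts of
\begin{align}
V^0&=\left(P_vU_1+P_v^{*i}U_2^i\right)\xi^\dagger,\nonumber\\
V^i&=\left(P_v^{*i}U_3+P_vU_4^i+\epsilon^{ijk}P_v^{*j}U_5^k+P_v^{*j}U_6^{ij}\right)\xi^\dagger,
\label{J}
\end{align}
and of an expression for $T^i$ of the same form as $V^i$. Now $\cV=iD/M$. The $U$'s are general combinations of covariants with $j=0$, $1$ or $2$, of either parity and including the time derivatives. Time reversal fixes the phase of each coupling, and parity gives the right-handed currents.

The proofs of (i) and (ii) apply after the currents are coupled to sources and the derivatives are moved off these sources. The factor $v\cdot\nabla$ is no longer redundant, because the current carries away energy. For the same reason $K^0$ is unconstrained, and the last step in the proof of (ii) is not needed.

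Let $r_j(d)$ be the number of all multiplets of covariants with spin $j$. The $V-A$ current has $2r_0+3r_1+r_2$ couplings, and the tensor current has $r_0+2r_1+r_2$. In the heavy mass limit, $V^0$, $V^i$ and $T^i$ equal static currents times coefficients $C_0$, $C_V$ and $C_T$. At the scale $M_Q$ and at one loop these are~\cite{BrG}
\begin{equation}
C_0=1-2\eta,\qquad C_V=C_T=1-4\eta,\qquad \eta=\frac{\alpha_s}{3\pi}.
\end{equation}
The static currents are all obtained from $V^0/C_0$ by heavy spin rotations, so only $r_0+r_1$ couplings are independent in the limit.

For $N=3$ and $d=0,1,2$ one has $(r_0,r_1,r_2)=(1,0,0)$, $(1,1,0)$ and $(9,9,3)$. The $V-A$ current has $2$, $5$ and $48$ couplings, which reduce to $1$, $2$ and $18$ in the limit. The two couplings at $d=0$ are the decay constants. At $d=1$ the static number agrees with Ref.~\cite{BBS}. The one-derivative terms in Eq.~(18) of Ref.~\cite{BG} span only four of the five structures, once the equation of motion is used.

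As a first application consider $D^{*+}\to D^0\pi^+$. Modulo time derivatives, a single letter of type $\alpha$ has $j=d$ and parity $(-1)^{d+1}$, so it occurs in (\ref{L}) only for $d=1$. Let $\lambda$ and $\lambda'$ be the couplings of $[\sigma_l^i\alpha^i]$ and $[\sigma_Q^i\alpha^i]$, and lift $\bm P^*_v\cdot\bm\alpha$ to $-\sqrt{m_V}\,P^*_\mu\alpha^\mu$. Since $\bm\sigma_l=-\bm\sigma_Q$ between $P^*$ and $P$, the tree level width is
\begin{equation}
\Gamma(D^{*+}\to D^0\pi^+)=\frac{(\lambda-\lambda')^2}{12\pi f_\pi^2}\,\frac{m_D}{m_{D^*}}\,|\bm p_\pi|^3 .
\end{equation}
In our basis this familiar form holds to all orders in $1/M_Q$ and in derivatives. All other operators contribute in proportion to the light quark masses.

We now come to the form factors. Let $F$ be any state of light hadrons whose energy $E$ and momentum $\bm p$ in the heavy meson rest frame stay fixed as $M_Q\to\infty$. Let the quark $q$ be massless, and put $\omega=\bar\Lambda-E$, where $\bar\Lambda=M-M_Q$ and $M_Q$ is the pole mass. The four heavy meson states $H$ are normalised independently of their mass, with phases such that $\sigma_Q^i|P\rangle=|P_i^*\rangle$. The sum rule is
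\begin{equation}
\sum_{i=1}^3\langle F|\left(\frac{V^i}{C_V}-\frac{T^i}{C_T}\right)|\sigma_Q^iH\rangle
=-\frac{\langle F|\,\omega V^0+\bm p\cdot\bm V\,|H\rangle}{C_0M_Q}
+O\!\left(\frac{\alpha_s^2}{M_Q},\frac1{M_Q^2}\right).
\label{SR}
\end{equation}
Higher orders in $\alpha_s$ only multiply the two terms on the right by perturbative factors. The chiral expansion is not used.

The derivation starts from the observation of Ref.~\cite{GP}. In the expansions of $V^i/C_V$ and $T^i/C_T$ in the heavy quark field $h_v$, the leading operators are equal. So are their time ordered products with the kinetic and chromomagnetic interactions. To this order the difference
\begin{equation}
{\cal D}^i=\frac{V^i}{C_V}-\frac{T^i}{C_T}
\end{equation}
is therefore $1/M_Q$ times a local operator of dimension four, and it can be evaluated between static states.

Since $F$ contains no heavy quark, the heavy spin can be moved from the state to the field:
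\begin{equation}
\langle F|\bar q_L\Gamma h_v|\sigma_Q^iH\rangle=\langle F|\bar q_L\Gamma\Sigma^ih_v|H\rangle,
\qquad \Sigma^i=\gamma^0\gamma^i\gamma_5 ,
\label{move}
\end{equation}
where $\Gamma$ may contain derivatives. The left side of (\ref{SR}) is thus the matrix element of a \emph{rotational scalar} of dimension four. The fields $q_L$ and $h_v$ have two components each, so there are only four such scalars:
\begin{equation}
\bar q_L\,iv\cdot Dh_v,\qquad \bar q_L\,i\slashed D_\perp h_v,\qquad
S_1=iv\cdot\partial(\bar q_Lh_v),\qquad S_2=i\partial_\mu(\bar q_L\gamma_\perp^\mu h_v).
\end{equation}
Here $\perp$ means transverse to $v$, and $D$ is now the color covariant derivative. By the equations of motion, the first scalar vanishes and the second equals $S_1+S_2$. By translation invariance, the matrix elements of $S_1$ and $S_2$ are those of $\omega V^0/C_0$ and $\bm p\cdot\bm V/C_V$ at leading power. Hence no subleading form factor appears, at any order in $\alpha_s$.

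To find the two coefficients we use the one-loop matching of Campanario, Grozin and Mannel, Eqs.~(2.17) and (2.22) of Ref.~\cite{CGM}. In $4-2\varepsilon$ dimensions, and for transverse $\mu$, it gives
\begin{equation}
2M_Q{\cal D}^\mu=2O_1^\mu+4\eta\,O_2^\mu
+\frac\eta\varepsilon\left[-(2+6\varepsilon)O_3^\mu+(6+10\varepsilon)O_4^\mu\right].
\label{match}
\end{equation}
The two numbers in the bracket are their $b_{\gamma_\perp,k}-b_{\gamma_\perp\slashed v,k}$ for $k=1,2$. The operators are
\begin{align}
O_1^\mu&=\bar q_L\gamma^\mu i\slashed Dh_v,& O_2^\mu&=\bar q_L\,iD^\mu h_v,\nonumber\\
O_3^\mu&=-iv\cdot\partial(\bar q_L\gamma^\mu\slashed vh_v),& O_4^\mu&=O_2^\mu-i\partial^\mu(\bar q_Lh_v).
\end{align}
They are bare operators, divided by the renormalisation constant of the static current.

Each of them has been written with an even number of $\gamma$ matrices. Since $\bar q_L\gamma_5=\bar q_L$ and $\gamma^0\gamma^ih_v=\gamma_ih_v$, the sum over $i$ with (\ref{move}) amounts to inserting $\gamma_{\perp\mu}$ in front of $h_v$. The combination (\ref{match}) is finite. It stays finite after the insertion, because the static interactions do not act on the heavy spin. We may therefore contract the index in $3-2\varepsilon$ dimensions and use the bare equations of motion:
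\begin{equation}
O_1\to-(1-2\varepsilon)(S_1+S_2),\quad O_2\to S_1+S_2,\quad
O_3\to(3-2\varepsilon)S_1,\quad O_4\to S_1 .
\end{equation}
The pole in (\ref{match}) cancels, as it must, and its last term leaves $-4\eta S_1$. Thus
\begin{equation}
2M_Q\sum_i{\cal D}^i\sigma_Q^i\ \to\ -2S_1-2(1-2\eta)S_2 .
\end{equation}
Since $1-2\eta=C_V/C_0$ at this order, we obtain (\ref{SR}).

To write the sum rule in components, let ${\cal D}^i(H)=\langle F|{\cal D}^i|H\rangle$, and denote the right side of (\ref{SR}) by ${\cal R}(H)$. The algebra of the Pauli matrices gives
\begin{equation}
{\cal D}^i(P_i^*)={\cal R}(P),\qquad
{\cal D}^j(P)+i\epsilon^{ijk}{\cal D}^i(P_k^*)={\cal R}(P_j^*).
\label{comp}
\end{equation}
When $F$ is the vacuum, the first equation says that the ratio of the tensor and vector decay constants of $P^*$ is $(C_T/C_V)(1-\bar\Lambda/3M_Q)$. This case is contained in the analysis of Ref.~\cite{CGM}.

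For $B^{(*)}\to\pi$ there are ten form factors, all functions of $E$. With $J=V,T$ we define
\begin{gather}
\langle\pi|V^0|P\rangle=a_0,\qquad \langle\pi|J^i|P\rangle=b_Jp^i,\qquad
\langle\pi|V^0|P_j^*\rangle=-b_0p^j,\nonumber\\
\langle\pi|J^i|P_j^*\rangle=-a_J\delta^{ij}+ic_J\epsilon^{ijk}p^k+e_J\left(p^ip^j-\tfrac13\delta^{ij}\bm p^2\right).
\end{gather}
The functions $e_J$ vanish in the heavy mass limit by (\ref{move}). To the accuracy of (\ref{SR}), we find
\begin{align}
\frac{a_V}{C_V}-\frac{a_T}{C_T}&=\frac{\omega a_0+\bm p^2b_V}{3C_0M_Q},\\
\frac{b_V+2c_V}{C_V}-\frac{b_T+2c_T}{C_T}&=\frac{\omega b_0+a_V}{C_0M_Q}.
\end{align}
The unknown $1/M_Q$ correction to the relation $b_V/C_V=b_T/C_T$ of Refs.~\cite{IW2,GP} cancels in the second equation.

For $B^{(*)}\to\rho$, take $\bm p$ along the third axis. The first equation of (\ref{comp}) gives one relation, for a longitudinal $\rho$. The second gives one relation for each of the three helicities, and the three unknown functions of Ref.~\cite{GP} cancel in them. The same relations hold for $D^{(*)}$ mesons. The weak form factors of the heavy vector mesons are hard to measure, so the natural use of these relations is as constraints on lattice calculations.

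The sum rule also reduces the couplings of the effective currents. With external sources, the total derivatives become covariant and one more scalar operator appears, a static current multiplied by $\chi$. The right side is still given by static matrix elements. Write $T^i$ as in (\ref{J}), and proceed in increasing degree and number of letters. At each step the pole graphs contain only current couplings met earlier. The first equation of (\ref{comp}) then fixes $U_3$, and the second fixes one combination of $U_4^i$ and $U_5^i$. Through order $1/M_Q$ the tensor current therefore has at most $r_1+r_2$ couplings of its own. For $N=3$ and $d=0,1,2$ these numbers are $0$, $1$ and $12$, in place of $1$, $3$ and $30$.

To summarise, Eqs.~(\ref{L}) and (\ref{J}) give the heavy meson effective theory to all orders in $1/M_Q$ and in the chiral expansion, with a complete and independent set of couplings. At a given chiral order, the higher powers of $1/M_Q$ only correct the finitely many couplings counted here. The relations between the $V-A$ and tensor currents extend to the sum rule (\ref{SR}), in which $\bar\Lambda$ is the only additional hadronic parameter at first order in $1/M_Q$. We have not calculated chiral loops or the values of the couplings.

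\end{document}
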